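\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{fact}{Fact}

\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Foam}{\operatorname{Foam}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Natural transformations and exactness]{Natural transformations and exactness for functorial quantum $\mathfrak{sl}_k$ tangle invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

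\begin{abstract}
Mazorchuk and Stroppel attached exact functors between parabolic singular blocks of category $\cO$ to $\mathfrak{sl}_k$ webs, and derived functors to oriented tangles. We determine all natural transformations between the web functors, for all $k$, all labels and each parabolic. They are linear combinations of foams. The relations are generated by the ideal defining the cohomology of a Springer fibre, and the graded dimensions are given by Kostka--Foulkes polynomials. We then show that the functor of a tangle is exact up to shift if and only if the tangle has a diagram without crossings, and that it is an equivalence if and only if the tangle is a braid. Each braid and each crossingless tangle is distinguished by its functor from all other tangles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $k\geq2$ and let $V$ be the natural representation of $U_q(\mathfrak{sl}_k)$. A composition $\nu$ of $n$ defines a tensor product $X^\nu=\bigwedge^{\nu_1}V\otimes\bigwedge^{\nu_2}V\otimes\cdots$, and a web $f:\nu\to\nu'$ defines an intertwiner $X^\nu\to X^{\nu'}$. In \cite{MS}, Mazorchuk and Stroppel lifted the webs with labels $1,2,k-1,k$ to exact functors
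\[
F_k(f)=\bigoplus_\mu F^\mu(f),\qquad F^\mu(f):{}^\mZ\cO(n)^\mu_\nu\longrightarrow{}^\mZ\cO(n)^\mu_{\nu'},
\]
between graded parabolic singular blocks of category $\cO$ for $\mathfrak{gl}_n$. Here $\mu$ runs through the $k$-tuples of non-negative integers with sum $n$. Their main results, \cite[Theorems 1.1 and 1.2]{MS}, say that these functors satisfy the Murakami--Ohtsuki--Yamada relations and lead to an invariant $F_k(t)$ of oriented tangles $t$, acting on derived categories. A Koszul dual construction is due to Sussan \cite{Su}. Both theorems assert that certain isomorphisms of functors exist. The authors point out that their method gives no control over the natural transformations, and they expect Springer fibres to enter a complete description.

Much has been added since. Webster \cite{We} constructed functor valued invariants for all simple Lie algebras. Foams and categorical skew Howe duality provide explicit isomorphisms for arbitrary labels, see \cite{QR1}, \cite{MW} and the survey \cite{St3}. The foam invariant is functorial under cobordisms \cite{ETW}. Mackaay and Webster \cite{MW} proved that $F_k$ gives Khovanov--Rozansky homology on links. These results produce natural transformations from foams and isomorphisms from isotopies. The present paper goes in the opposite direction:
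\begin{itemize}
\item We show that \emph{every} natural transformation $F^\mu(f)\to F^\mu(g)$ comes from foams, and we find \emph{all} relations.
\item We determine exactly which tangles give exact functors and which give equivalences. For these tangles an isomorphism of functors forces an isotopy.
\end{itemize}

\subsubsection*{The organisation of the paper and the main results}
Section~\ref{S2} collects what we need about bimodules, category $\cO$ and foams as {\bf Fact~\ref{F1}} to {\bf Fact~\ref{F4}}. In Section~\ref{S3} we reduce questions about arbitrary webs to identity webs. Section~\ref{S4} applies this twice, to foams and to category $\cO$.

To state the result, let $P=\mC[x_1,\dots,x_n]$ and let $\Lambda_+$ be the space of symmetric polynomials without constant term. Let $P/I^\mu$ be the cohomology ring of the Springer fibre of Jordan type $\mu$. The Specht module $S^\sigma$ occurs in it with graded multiplicity $\widetilde K_{\sigma\mu}(q^2)$, a modified Kostka--Foulkes polynomial. Write $\Foam_k(f,g)$ for the space of $\mathfrak{gl}_k$ foams from $f$ to $g$. Symmetric polynomials act on it by decorating the facets along $\nu$. Let $f^*$ be the web $f$ turned upside down, and put $d_\nu=\sum_i\binom{\nu_i}2$. For an intertwiner $X^\nu\to X^\nu$, denote by $\tr_\sigma$ its trace on the multiplicity space of the simple module of highest weight $\sigma$.

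\begin{theorem}\label{main1}
Let $f,g:\nu\to\nu'$ be webs with arbitrary labels, and let $\mu$ be as above.
\begin{enumerate}
\item There is a surjection $\Foam_k(f,g)\to\Hom(F^\mu(f),F^\mu(g))$, compatible with horizontal and vertical composition. As $f$ and $g$ vary, the kernels form the $2$-ideal generated by $I^\mu$, placed on the identity web of $(1^n)$.
\item If the $k$ entries of $\mu$ differ by at most one, then
\[
\Hom(F^\mu(f),F^\mu(g))\cong\Foam_k(f,g)/\Lambda_+\Foam_k(f,g).
\]
The kernel of $\Foam_k(f,g)\to\Hom(F_k(f),F_k(g))$ is $\Lambda_+\Foam_k(f,g)$.
\item With $\sigma$ running through the partitions of $n$ with at most $k$ rows,
\[
\dim_q\Hom(F^\mu(f),F^\mu(g))=q^{-d_\nu-d_{\nu'}}\sum_\sigma\widetilde K_{\sigma\mu}(q^2)\,\tr_\sigma(f^*g).
\]
\end{enumerate}
\end{theorem}

For identity webs this is Brundan's description of the centre \cite{Br}, found independently for regular blocks by Stroppel \cite{St2}. It is our main input. Two other extreme cases are essentially known. The non-parabolic case follows from \cite{So1}, \cite{So2} and the recent theorem of Khovanov, Robert and Wagner \cite{KRW}. For $\nu=(k,\dots,k)$ one obtains the web algebras of \cite{Ma}. Part (1) also strengthens the theorem of Kildetoft and Mazorchuk \cite{KiM} that an indecomposable projective functor restricts to an indecomposable functor or to zero. The idea of reducing to identity webs comes from the annular evaluation of Queffelec and Rose \cite{QR2}, which is also used in \cite{KRW}.

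In Sections~\ref{S5} and~\ref{S6} we pass to tangles. They may have closed components and arbitrary orientations, and so may the strands of a braid be oriented arbitrarily. We call $F_k(t)$ \emph{exact up to shift} if there is an integer $r$ such that, for every module $M$, the complex $F_k(t)M$ has cohomology in degree $r$ only.

\begin{theorem}\label{main2}
Let $k\geq2$ and let $t$ be an oriented tangle.
\begin{enumerate}
\item $F_k(t)$ is exact up to shift if and only if $t$ is isotopic to a tangle without crossings.
\item Let $t'=\beta c\beta'$ have the same boundary as $t$, where $\beta,\beta'$ are braids and $c$ has no crossings. Then $F_k(t)\cong F_k(t')$ up to shifts if and only if $t$ and $t'$ are isotopic.
\item $F_k(t)$ is fully faithful if and only if it is an equivalence, if and only if $t$ is isotopic to a braid.
\end{enumerate}
\end{theorem}

The closest earlier results that we know concern $k=2$. Khovanov and Seidel \cite{KS} proved that a categorified braid group action is faithful. Sutured Khovanov homology separates braids from other tangles by Grigsby and Ni \cite{GN}, see also \cite{XZ}. Batson and Seed \cite{BS}, building on work of Hedden and Ni, showed that Khovanov homology over $\mathbb F_2$ detects unlinks. Category $\cO$ lives in characteristic zero, so we adapt their argument with the help of a theorem of Wang \cite{Wa}. The passage from functors to links rests on Theorem~\ref{main1} and Lusztig's $\mathbf a$-function. Some hypothesis on $t'$ is necessary in (2), see Subsection~\ref{limits}.

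\subsubsection*{Notation:}
The ground field is $\mC$, and $\langle j\rangle$ raises degrees by $j$. The symbol $\Hom$ stands for the graded space of morphisms of all degrees, and $\dim_q$ for graded dimension. The transpose of a partition $\sigma$ is $\sigma'$.

\section{Webs, bimodules and translation functors}\label{S2}

\subsection{Webs and bimodules}
Let $\nu$ be a composition of $n$ with positive parts and with Young subgroup $S_\nu$. Its longest element $w_\nu$ has length $d_\nu$. We grade $P$ by $\deg x_i=2$ and put $P_\nu=P^{S_\nu}$. Let $\Delta_\nu$ be the product of the $x_i-x_j$ over all transpositions $(i\,j)\in S_\nu$ with $i<j$. Then $P_\nu\subset P$ is a Frobenius extension with trace
\[
\partial_\nu(p)=\Delta_\nu^{-1}\sum_{w\in S_\nu}\operatorname{sgn}(w)\,w(p).
\]

A \emph{web} $f:\nu\to\nu'$ is a composition of splits $(a+b)\to(a,b)$ and merges $(a,b)\to(a+b)$, with vertical edges on either side. To a split $\nu\to\kappa$ we attach the $P_\kappa$-$P_\nu$-bimodule $P_\kappa\langle d_\kappa-d_\nu\rangle$, and to a merge $\kappa\to\nu$ the $P_\nu$-$P_\kappa$-bimodule $P_\kappa$. Tensoring these gives a bimodule $B(f)$ for every web.

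Let $\cS_n$ be the $2$-category of singular Soergel bimodules. Its objects are the compositions $\nu$. Its $1$-morphisms are the direct summands of finite sums of shifts of the $B(f)$, and its $2$-morphisms are the bimodule maps. We write $\one_\nu=P_\nu$ and $\one=P$, and denote tensor products by juxtaposition. By the Frobenius property, the right and left adjoints of $B(f)$, for $f:\nu\to\nu'$, are
\begin{equation}\label{adj}
B(f)^R=B(f^*)\langle d_\nu-d_{\nu'}\rangle,\qquad B(f)^L=B(f^*)\langle d_{\nu'}-d_\nu\rangle.
\end{equation}
Let $U_\nu:\nu\to(1^n)$ and $D_\nu:(1^n)\to\nu$ be the bimodules of a complete split and a complete merge. With $[\nu]!$ the product of the quantum factorials $[\nu_i]!$, we have
\begin{equation}\label{digon}
D_\nu U_\nu\cong[\nu]!\,\one_\nu.
\end{equation}

\begin{fact}[\cite{So2}]\label{F1}
The split Grothendieck ring of the $1$-morphisms $(1^n)\to(1^n)$ is the Hecke algebra $H_q(S_n)$. It is spanned by classes of webs. The indecomposable $1$-morphisms are the shifts of bimodules $B_w$, $w\in S_n$, whose classes form the Kazhdan--Lusztig basis $\underline H_w$, and $U_\nu D_\nu=B_{w_\nu}$. A non-zero non-invertible map $B_x\langle i\rangle\to B_w\langle j\rangle$ of degree zero exists only if $i>j$.
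\end{fact}

\subsection{Category $\cO$}
For a web $f$ with any labels, $F^\mu(f)$ is the composition of the standard graded lifts of translations out of the walls (for splits) and onto the walls (for merges), as in \cite[Section 4]{MS}. Soergel's functor $\mathbb V$ is fully faithful on the projective modules of $\cO$, and it turns these translations into induction and restriction. Hence a map $B(f)\to B(g)$ defines a natural transformation on projective modules. This extends uniquely to all modules and then restricts to each parabolic subcategory.

\begin{fact}[\cite{So1}, \cite{St1}; {\cite[Section 4]{MS}}, \cite{St3}]\label{F2}
This defines a graded linear $2$-functor $\Phi^\mu$ on $\cS_n$ with $\Phi^\mu(\nu)={}^\mZ\cO(n)^\mu_\nu$ and $\Phi^\mu(B(f))=F^\mu(f)$. Put $\Phi=\bigoplus_\mu\Phi^\mu$. After extending scalars, the Grothendieck group of $\Phi(\nu)$ is $X^\nu$. Each $\Phi(X)$ induces an intertwiner, and $F_k(f)$ induces the intertwiner of $f$.
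\end{fact}

\begin{fact}[{\cite[Main Theorem and Remark 2.5]{Br}}]\label{F3}
The map from $P_\nu$ to the centre $\End(\Phi^\mu\one_\nu)$ is surjective for all $\nu$. Let $\lambda$ be the transpose partition of $\mu$. For $\nu=(1^n)$ the kernel is the ideal $I^\mu$ generated by the complete symmetric polynomials
\[
h_r(x_{i_1},\dots,x_{i_m}),\qquad i_1<\dots<i_m,\quad r>\lambda_1+\dots+\lambda_m-m.
\]
The graded multiplicity $\widetilde K_{\sigma\mu}(q^2)$ of $S^\sigma$ in $P/I^\mu$ vanishes if $\sigma$ has more than $k$ rows.
\end{fact}

\subsection{Foams}
The space $\Foam_k(f,g)$ is spanned by the decorated foams from $f$ to $g$. Its relations are those given by the $\mathfrak{gl}_k$ evaluation of \cite{RW}, with the equivariant parameters set to zero. By the main theorem of \cite{KRW}, bimodule maps $B(f)\to B(g)$ are the same as linear combinations of braid-like foams, modulo the relations which hold for the evaluations of all ranks. This gives the first half of the following statement. The second half is contained in \cite{RW}.

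\begin{fact}\label{F4}
There is a graded linear $2$-functor $\Psi$ from $\cS_n$ to the additive Karoubi envelope of the $2$-category of $\mathfrak{gl}_k$ foams. It sends $B(f)$ to $f$ and polynomials to decorations. Foam spaces are finite dimensional. The endomorphism ring of the identity web of $\nu$ is $\bigotimes_iH^*(\operatorname{Gr}(\nu_i,k))$, and it is generated by decorations. For $\nu=(1^n)$ it is $P/(x_1^k,\dots,x_n^k)$.
\end{fact}

\section{Traces and identity webs}\label{S3}

\subsection{Traces}
A \emph{trace} assigns to each isomorphism class of $1$-morphisms $X:\nu\to\nu$ in $\cS_n$, for all $\nu$, an element $\tau(X)\in\mC((q))$, such that
\[
\tau(X\oplus X')=\tau(X)+\tau(X'),\quad\tau(X\langle1\rangle)=q\tau(X),\quad\tau(B(f)Y)=\tau(YB(f)).
\]
Here $f:\nu'\to\nu$ is any web and $Y:\nu\to\nu'$ is any $1$-morphism.

\begin{lemma}\label{trace}
A trace which vanishes on all $\one_\nu$ is zero.
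\end{lemma}

\begin{proof}
By {\bf Fact~\ref{F1}}, $\tau$ defines a linear form on $H_q(S_n)$ which vanishes on commutators. Over $\mC((q))$ this algebra is split semisimple, so the form is a linear combination $\sum_\sigma c_\sigma\chi_\sigma$ of irreducible characters. The element $\underline H_{w_\nu}/[\nu]!$ is the idempotent which generates the $q$-permutation module of type $\nu$. Hence $\chi_\sigma(\underline H_{w_\nu})=[\nu]!\,K_{\sigma\nu}$, where $K_{\sigma\nu}$ is the Kostka number. By \eqref{digon},
\[
0=\tau(D_\nu U_\nu)=\tau(U_\nu D_\nu)=[\nu]!\sum_\sigma c_\sigma K_{\sigma\nu}
\]
for every partition $\nu$. The Kostka matrix is unitriangular, so all $c_\sigma$ vanish. For arbitrary $X:\nu\to\nu$ we now get $[\nu]!\,\tau(X)=\tau(D_\nu U_\nu X)=\tau(U_\nu XD_\nu)=0$.
\end{proof}

Our traces come from adjunction. For $f:\nu'\to\nu$ and $Y:\nu\to\nu'$, two applications of \eqref{adj} give
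\begin{equation}\label{rot}
\Hom(\one_\nu,B(f)Y)\cong\Hom(B(f)^L,Y)\cong\Hom(\one_{\nu'},YB(f))\langle2d_{\nu'}-2d_\nu\rangle.
\end{equation}
Thus $X\mapsto q^{2d_\nu}\dim_q\Hom(\one_\nu,X)$ is a trace. Similarly, for $f:\nu\to\nu'$,
\begin{equation}\label{bend}
\Hom(B(f),Y)\cong\Hom(\one_\nu,B(f^*)Y)\langle d_\nu-d_{\nu'}\rangle.
\end{equation}

A \emph{$2$-ideal} $\cI$ consists of graded subspaces $\cI(X,Y)\subset\Hom(X,Y)$, closed under horizontal and vertical composition with arbitrary $2$-morphisms. The isomorphisms \eqref{rot}, \eqref{bend} and their inverses are given by composing with identities, units and counits. Therefore they preserve every $2$-ideal. For the same reason they have counterparts in the target of any graded $2$-functor, and the $2$-functor commutes with them.

\subsection{Ideals}
\begin{lemma}\label{bubble}
Let $\cI$ be a $2$-ideal and put $I=\cI(\one,\one)\subset P$. Then $I$ is stable under $S_n$, and
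\[
\cI(\one_\nu,\one_\nu)=\{p\in P_\nu\mid\Delta_\nu p\in I\}.
\]
\end{lemma}

\begin{proof}
The adjunction morphisms $\one_\nu\to D_\nu U_\nu\to\one_\nu$ are the inclusion $P_\nu\subset P$ and $\partial_\nu$. Inserting an element of $I$ between $D_\nu$ and $U_\nu$ shows that $\partial_\nu(I)\subset\cI(\one_\nu,\one_\nu)$. The other adjunction morphisms $\one\to U_\nu D_\nu\to\one$ compose to multiplication by $\Delta_\nu$. In the same way they give $\Delta_\nu\,\cI(\one_\nu,\one_\nu)\subset I$. Since $\partial_\nu(\Delta_\nu p)=|S_\nu|\,p$ for $p\in P_\nu$, the formula follows. If $S_\nu=\{e,s\}$ and $p\in I$, then $p-s(p)=\Delta_\nu\partial_\nu(p)\in I$. So $I$ is stable under all simple reflections.
\end{proof}

\begin{prop}[Reduction to identity webs]\label{reduction}\
\begin{enumerate}
\item Every $2$-ideal $\cI$ of $\cS_n$ is generated by $\cI(\one,\one)$.
\item Let $\Theta$ be a graded linear $2$-functor from $\cS_n$ to a $2$-category with finite dimensional spaces of $2$-morphisms. If $P_\nu\to\End(\Theta\one_\nu)$ is surjective for all $\nu$, then $\Hom(X,Y)\to\Hom(\Theta X,\Theta Y)$ is surjective for all $X$ and $Y$.
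\end{enumerate}
\end{prop}

\begin{proof}
For (1), let $\cI'\subset\cI$ be generated by $\cI(\one,\one)$ and put $Q(X,Y)=\cI(X,Y)/\cI'(X,Y)$. For (2), let $Q(X,Y)$ be the cokernel of the map in question. In both cases $Q$ is additive in each variable, and \eqref{rot} and \eqref{bend} hold with $Q$ in place of $\Hom$. Hence
\[
\tau(X)=q^{2d_\nu}\dim_qQ(\one_\nu,X)
\]
is a trace. It vanishes on all $\one_\nu$, by Lemma~\ref{bubble} in the first case and by assumption in the second. Lemma~\ref{trace} gives $Q(\one_\nu,X)=0$ for all $X$. By \eqref{bend} we get $Q(B(f),Y)=0$, and passing to direct summands we get $Q=0$.
\end{proof}

\section{Natural transformations, foams and Springer fibres}\label{S4}

Let $\cJ$ be the $2$-ideal of $\cS_n$ generated by the single element $x_1^k\in\End(\one)$. By Lemma~\ref{bubble} it contains all $x_i^k$.

\begin{prop}[Generators and relations]\label{full}
The $2$-functors $\Psi$ and $\Phi^\mu$ are surjective on $2$-morphisms. The kernel of $\Psi$ is $\cJ$. The kernel of $\Phi^\mu$ is generated by $I^\mu$ and contains $\cJ$.
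\end{prop}

\begin{proof}
Combine Proposition~\ref{reduction} with {\bf Fact~\ref{F4}} and {\bf Fact~\ref{F3}} respectively. Since $\lambda_1\leq k$, the element $x_1^k=h_k(x_1)$ lies in $I^\mu$.
\end{proof}

Thus $\Foam_k(f,g)$ is the quotient of $\Hom(B(f),B(g))$ by $\cJ$, and $\Phi^\mu$ factors through it. This is part (1) of Theorem~\ref{main1}.

A symmetric polynomial acts in the same way from the left and from the right on each $1$-morphism of $\cS_n$. Hence the spaces $\Lambda_+\Hom(X,Y)$ form a $2$-ideal, which we denote by $\Lambda_+\cS_n$.

\begin{prop}[The balanced parabolic]\label{balanced}
If the entries of $\mu$ differ by at most one, then $\ker\Phi=\ker\Phi^\mu=\cJ+\Lambda_+\cS_n$.
\end{prop}

\begin{proof}
By Proposition~\ref{reduction}, $\Lambda_+\cS_n$ is generated by $\Lambda_+\subset\End(\one)$. Taking $m=n$ in {\bf Fact~\ref{F3}} shows that $\Lambda_+$ acts by zero for every parabolic. So $\cJ+\Lambda_+\cS_n\subset\ker\Phi\subset\ker\Phi^\mu$. It remains to see that each generator $h_r(x_{i_1},\dots,x_{i_m})$ of $I^\mu$ lies in the ideal generated by $\Lambda_+$ and the $x_i^k$.

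For our $\mu$ we have $\lambda_1+\dots+\lambda_m=\min(mk,n)$. If $mk\leq n$, then $r>m(k-1)$, and each monomial of $h_r$ is divisible by some $x_i^k$. Otherwise $r>n-m$. Modulo $\Lambda_+P$, the polynomial $h_r$ equals $(-1)^r$ times the $r$-th elementary symmetric polynomial in the other $n-m$ variables, and the latter is zero.
\end{proof}

\begin{prop}[Graded dimensions]\label{dim}
For every $X:\nu\to\nu$ we have
\[
q^{2d_\nu}\dim_q\Hom(\Phi^\mu\one_\nu,\Phi^\mu X)=\sum_\sigma\widetilde K_{\sigma\mu}(q^2)\tr_\sigma([\Phi X]).
\]
\end{prop}

\begin{proof}
The left side is a trace by \eqref{rot}, and the right side is one by {\bf Fact~\ref{F2}}. By Lemma~\ref{trace} we may assume $X=\one_\nu$. Multiplication by $\Delta_\nu$ has degree $2d_\nu$ and identifies $P_\nu$ with the $S_\nu$-anti-invariants in $P$. By {\bf Fact~\ref{F3}} and Lemma~\ref{bubble}, it identifies $\End(\Phi^\mu\one_\nu)$ with the $S_\nu$-anti-invariants in $P/I^\mu$. The sign representation of $S_\nu$ occurs $K_{\sigma'\nu}$ times in $S^\sigma$. So the left side is $\sum_\sigma\widetilde K_{\sigma\mu}(q^2)K_{\sigma'\nu}$. By Pieri's rule, $K_{\sigma'\nu}$ is also the multiplicity in $X^\nu$ of the simple module of highest weight $\sigma$, which is $\tr_\sigma$ of the identity.
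\end{proof}

Taking $X=B(f^*g)$ and using \eqref{bend} gives part (3), and completes the proof of Theorem~\ref{main1}.

\begin{ex}
Let $k=2$, $\mu=(2,1)$ and $\nu=(1,1,1)$. Let $f$ merge the first two edges and split them again. Then $\tr_{(3)}(f^*f)=0$, $\tr_{(2,1)}(f^*f)=[2]^2$ and $\widetilde K_{(2,1)\mu}(q^2)=q^2$. So $\End(F^\mu(f))$ has graded dimension $(1+q^2)^2$. On the other hand, $\Foam_2(f,f)=\mC[a,b,z]/(a^2,b^2,z^2)$, where $z$ is a dot on the third sheet. Here $\Lambda_+$ generates the ideal $(z)$, in agreement with part (2).
\end{ex}

\section{Exact functors associated with oriented tangles}\label{S5}

\subsection{The complex of a tangle}
We recall the construction of \cite[Section 6]{MS} in terms of $\cS_n$. Choose a diagram of $t$ in which all crossings point upwards. Upward strands get the label $1$ and downward strands the label $k-1$. Cups and caps become the splits and merges between $(k)$ and $(1,k-1)$ or $(k-1,1)$. A crossing becomes a shift of one of the complexes $\one_\nu\langle1\rangle\to B$ and $B\to\one_\nu\langle-1\rangle$, given by the adjunction morphisms, where $B$ merges and splits the two strands.

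Enough edges labelled $k$ are added to the boundary, and they are moved across other edges by the invertible webs of \cite[Proposition 6.1]{MS}. As in that paper, Enright--Shelton equivalences identify the abelian categories with and without such edges. The result is a bounded complex $C(t)$ in some $\cS_n$, and $F_k(t)$ is the functor induced by $\Phi(C(t))$ on bounded derived categories.

\begin{fact}[{\cite[Theorem 1.2]{MS}, \cite[Theorem A]{MW}}]\label{F5}
Up to isomorphism, $F_k(t)$ depends only on the isotopy class of $t$, and $F_k(t't)\cong F_k(t')F_k(t)$. For a link $L$, the functor $F_k(L)$ is, up to grading conventions, tensoring with the $\mathfrak{sl}_k$ Khovanov--Rozansky homology of $L$.
\end{fact}

\subsection{A criterion for exactness}
It is not clear from the definition that exactness survives the addition of strands. We therefore express it in $\cS_n/\cJ$, that is, in terms of foams.

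\begin{lemma}\label{zero}
If $\Phi(X)=0$, then $X$ is zero in $\cS_n/\cJ$.
\end{lemma}

\begin{proof}
By Proposition~\ref{balanced} we can write $\operatorname{id}_X=u+v$, with $u\in\cJ$ and $v\in\Lambda_+\End(X)$ of degree zero. The grading of $\End(X)$ is bounded below, so $v^N\in\Lambda_+^N\End(X)$ vanishes for large $N$. Hence $u$ is invertible and $\operatorname{id}_X\in\cJ$.
\end{proof}

In the regular block of ${}^\mZ\cO(n)$, let $L(y)$, $y\in S_n$, be the simple modules of degree zero, and let $P(y)$ be their projective covers. The indecomposable bimodules of {\bf Fact~\ref{F1}} act by the indecomposable projective functors $\theta_x$, which we index so that $\theta_xP(e)=P(x)$. We say that the composition factor $L(z)\langle d\rangle$ has degree $d$.

\begin{lemma}\label{test}
Assume that $\theta_w$ is non-zero on $\Phi((1^n))$. Then there are a simple module $L$ in $\Phi((1^n))$ and an integer $a\geq0$ with the following properties. For all $x$, the composition factors of $\theta_xL$ have degrees between $-a$ and $a$. For $x=w$, both $-a$ and $a$ occur.
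\end{lemma}

\begin{proof}
By \cite[Fact 3]{MS}, the Robinson--Schensted shape $\sigma$ of $w$ has at most $k$ rows. Let $y$ have the same recording tableau as $w^{-1}$, and let its insertion tableau be the shape $\sigma$ filled with $1,\dots,n$ row by row. Then $y$ lies in the left cell of $w^{-1}$ and has no left descent in $S_\sigma$. So $L=L(y)$ belongs to the summand of $\Phi((1^n))$ with $\mu=\sigma$.

Write $\underline H_z\underline H_x=\sum_uh_{z,x,u}\underline H_u$. Then $\theta_xP(z)\cong\bigoplus_uh_{z,x,u}P(u)$. As $\theta_x$ and $\theta_{x^{-1}}$ are biadjoint, the graded multiplicity of $L(z)$ in $\theta_xL$ is $h_{z,x^{-1},y}$. This Laurent polynomial is invariant under $q\mapsto q^{-1}$. By the definition of Lusztig's $\mathbf a$-function, its degree is at most $a=\mathbf a(y)$. Since $y$ and $w^{-1}$ lie in the same left cell, \cite[Proposition 18.4]{Lu} provides $z$ such that $t_y$ occurs in the product $t_zt_{w^{-1}}$ in the asymptotic ring. This says that $h_{z,w^{-1},y}$ has degree exactly $a$.
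\end{proof}

\begin{prop}[Exactness]\label{exact}
Let $C$ be a bounded complex of $1$-morphisms $\nu\to\nu'$ in $\cS_n$. Then $\Phi(C)$ is exact up to shift if and only if, over $\cS_n/\cJ$, the complex $C$ is homotopy equivalent to a complex concentrated in one degree.
\end{prop}

\begin{proof}
The condition is sufficient, because $\Phi$ factors through $\cS_n/\cJ$. For the converse, assume first that $\nu=\nu'=(1^n)$. Decompose the terms of $C$ into indecomposables. After removing contractible summands, no component of the differential is an isomorphism.

Let $r$ be maximal with $\Phi(C^r)\neq0$, if such a degree exists. Pick a summand of $C^r$ which acts by a non-zero functor $\theta_w\langle j\rangle$, and take $L$ and $a$ from Lemma~\ref{test}. By {\bf Fact~\ref{F1}}, a summand of $C^{r-1}$ which maps non-trivially to the chosen one acts by some $\theta_x\langle i\rangle$ with $i>j$. The composition factors of $\theta_xL\langle i\rangle$ then have degrees greater than $j-a$, whereas $\theta_wL\langle j\rangle$ has a factor of degree $j-a$. So the differential into $\Phi(C^r)L$ is not surjective, and $H^r(\Phi(C)L)\neq0$.

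Next let $r'$ be minimal with $\Phi(C^{r'})\neq0$, and choose $\theta_w\langle j\rangle$, $L$ and $a$ afresh for $C^{r'}$. The differential maps $\theta_wL\langle j\rangle$ into a sum of modules $\theta_xL\langle i\rangle$ with $i<j$. These have no factor of degree $j+a$. So the differential is not injective, and $H^{r'}(\Phi(C)L)\neq0$.

If $\Phi(C)$ is exact up to shift, we conclude that $r=r'$. By Lemma~\ref{zero}, at most one term of $C$ is non-zero in $\cS_n/\cJ$.

For general $\nu$ and $\nu'$, apply this to $U_{\nu'}CD_\nu$. It follows that $D_{\nu'}U_{\nu'}CD_\nu U_\nu$ is equivalent over $\cS_n/\cJ$ to a complex in one degree. By \eqref{digon}, it contains a grading shift of $C$ as a direct summand. The morphism categories of $\cS_n/\cJ$ are Krull--Schmidt, so idempotents split in them. Hence $C$ is equivalent to a complex in one degree as well.
\end{proof}

Let $t^*$ be the reflection of $t$ in a horizontal plane. Let $t^\circ$ be its rotation by $\pi$ about a horizontal line in the plane of the diagram. In both cases we reverse all orientations, so that $t^*t$ and $t^\circ t$ are defined.

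\begin{prop}\label{closure}
The class of tangles $t$ for which $F_k(t)$ is exact up to shift contains the crossingless tangles. It is closed under composition, under adding vertical strands on either side, and under $t\mapsto t^*$ and $t\mapsto t^\circ$.
\end{prop}

\begin{proof}
Crossingless tangles and compositions are clear. By Proposition~\ref{exact}, it suffices to realise each of the other operations, up to shifts, by an additive operation on bimodules which preserves $\cJ$.

Adding a vertical edge labelled $b$ is a $2$-functor $\cS_n\to\cS_{n+b}$. It sends the generator of $\cJ$ to the $k$-th power of the variable of an edge labelled $1$, and this lies in $\cJ$ by Lemma~\ref{bubble}.

Exchanging the left and right actions on bimodules turns webs upside down and preserves both crossing complexes. So it takes $C(t)$ to $C(t^\circ)$. It fixes the generator of $\cJ$.

Taking right adjoints turns webs upside down by \eqref{adj}, and it interchanges the two crossing complexes. So it takes $C(t)$ to $C(t^*)$. On $2$-morphisms it is given by composing with units and counits, hence it preserves $\cJ$.
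\end{proof}

\section{Unlinks, crossingless tangles and braids}\label{S6}

\subsection{Links}
Let $\Kh(L)$ be Khovanov homology over $\mC$, computed by the complex $(\mathsf C,d_0)$ of a diagram. A point $p$ of the diagram gives an action of $R_p=\mC[X_p]/(X_p^2)$, and $\mathsf C$ is a complex of free $R_p$-modules. The reduced homology at $p$ is $H(X_p\mathsf C)$. We use the following results.

\begin{fact}\label{F6}\
\begin{enumerate}
\item[(a)] (\cite[Theorem 1.1]{RoW} and the spectral sequence of Wu recalled there, for the polynomial $X^2(X-1)\cdots(X-k+2)$.) There is a spectral sequence, compatible with homological degrees, which starts at the $\mathfrak{sl}_k$ homology of $L$. Its limit contains a shifted copy of the Khovanov homology of the mirror image of $L$ as a direct summand.
\item[(b)] (\cite[Theorem 1.3]{Wa}.) Let $p,r\in L$. If the reduced homology at $p$ is free over $R_r$, then a sphere in the complement of $L$ separates $p$ from $r$.
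\item[(c)] (\cite{Le}.) For a knot $K$, there is a spectral sequence from $\Kh(K)$ to a two-dimensional space, whose differentials raise the homological degree by one.
\item[(d)] (\cite[Corollary 1.3 and Proposition 1.4]{KrM}.) A knot with one-dimensional reduced homology is trivial.
\end{enumerate}
\end{fact}

\begin{prop}[Unlinks]\label{unlink}
If $L$ is a link and $F_k(L)$ is exact up to shift, then $L$ is an unlink.
\end{prop}

\begin{proof}
By {\bf Fact~\ref{F5}} and {\bf Fact~\ref{F6}}(a), $\Kh(L)$ lies in a single homological degree. Free $R_p$-modules are both projective and injective. So $\mathsf C$ splits over $R_p$ into $\Kh(L)$ and a contractible complex. Hence $\Kh(L)$ is free over $R_p$ for every $p$, and the inclusion $X_p\mathsf C\subset\mathsf C$ identifies the reduced homology with $X_p\Kh(L)$.

Let $p$ and $r$ lie on different components. Let $L_1$ be the component of $p$, and let $L_2$ be the rest of $L$. Choose a diagram in which $p$ is the leftmost and $r$ the rightmost point. Put $R=R_p\otimes R_r$. Consider the deformed differential $d=d_0+d_1$ of \cite[Section 2]{BS}, with weight $1$ on $L_1$ and weight $0$ on $L_2$. The map $d_1$ is a signed sum of reversed saddle maps at the crossings between $L_1$ and $L_2$. It is $R$-linear and lowers the homological degree by one. We compute $H(\mathsf C,d)$ in two ways.

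First, give a variable $y$ homological degree two, and filter $(\mathsf C[y^{\pm1}],d_0+yd_1)$ by the powers of $y$. We get a convergent spectral sequence of $R$-modules with first page $\Kh(L)[y^{\pm1}]$. This page has at most one non-zero entry in each total degree, and these total degrees all have the same parity. Therefore $H(\mathsf C,d)\cong\Kh(L)$ as $R$-modules.

Second, by \cite[Sections 2 and 3]{BS}, $H(\mathsf C,d)$ is unchanged by Reidemeister moves and by crossing changes between $L_1$ and $L_2$. The equivalences given there rescale summands, or cancel summands within the disc where the move takes place. If $p$ and $r$ lie outside this disc, they commute with $X_p$ and $X_r$ up to sign. Change crossings until $L_1$ lies above $L_2$, and then slide $L_1$ to the left. None of the moves involves $p$ or $r$. In the final diagram $d_1=0$. So, up to the signs of $X_p$ and $X_r$,
\[
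\Kh(L)\cong\Kh(L_1)\otimes\Kh(L_2)\quad\text{as $R$-modules.}
\]

The left side is free over $R_p$ and over $R_r$ separately. Thus $\Kh(L_1)$ is free over $R_p$ and $\Kh(L_2)$ is free over $R_r$. It follows that $\Kh(L)$ is free over $R$, and that $X_p\Kh(L)$ is free over $R_r$. By {\bf Fact~\ref{F6}}(b), any two components of $L$ are separated by a sphere. This property passes to sublinks, so by induction $L$ is the split union of its components.

By the K\"unneth formula, the homology of each component $K$ lies in one degree. Then $\dim\Kh(K)=2$ by (c), and the reduced homology has dimension one by the first paragraph. So $K$ is trivial by (d).
\end{proof}

\subsection{Crossingless tangles}

\begin{prop}\label{planar}
If $F_k(t)$ is exact up to shift, then $t$ is isotopic to a tangle without crossings.
\end{prop}

\begin{proof}
Adding strands and composing with nested cups moves all endpoints to the top. Nested caps undo this operation. By Proposition~\ref{closure} we may therefore assume that $t$ has no endpoints at the bottom. Let $t$ have $m$ arcs and $l$ closed components. By Proposition~\ref{unlink} we may assume $m\geq1$. Propositions~\ref{closure} and~\ref{unlink} show that $t^\circ t$, $t^*t$ and $c^*t$ are unlinks, for any crossingless $c$ with the same boundary as $t$. We use these three links in turn.

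Two arcs of $t$ give two components of $t^\circ t$. Crossings keep their signs in $t^\circ$. So the linking number of these components is the signed number of crossings between the two arcs in $t$. This number is odd if the endpoints of the arcs interlace. Since it vanishes, no two arcs interlace. Hence there is a crossingless tangle $c$ without circles which joins the same pairs of endpoints as $t$.

View $t$ in a ball $W$, let $W'$ be the complementary ball in $S^3$, and put $G=\pi_1(W\setminus t)$. Folding $S^3$ onto $W$ retracts the complement of $t^*t$ onto $W\setminus t$. So $G$ embeds in a free group and is free. Its rank is that of $H_1(W\setminus t)$, namely $m+l$.

The fundamental group of the punctured sphere $\partial W\setminus t$ maps onto $\pi_1(W'\setminus c^*)$. By van Kampen's theorem,
\[
G\longrightarrow\pi_1(S^3\setminus c^*t)
\]
is surjective. The unlink $c^*t$ has $m+l$ components, so both groups are free of the same finite rank. Such groups are Hopfian, and the map is an isomorphism.

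Push the arcs of $c$ to disjoint arcs $\alpha_1,\dots,\alpha_m$ in $\partial W$. Let $\gamma_i$ be the boundary of a thin neighbourhood of $\alpha_i$ in $\partial W$. The curves $\gamma_i$ bound disjoint discs in $W'\setminus c^*$, so they are trivial in $G$. By Dehn's lemma and surgery along innermost circles, they bound disjoint discs in $W\setminus t$. These discs cut off disjoint balls $W_i\supset\alpha_i$, each containing one arc of $t$.

The closure of $t\cap W_i$ by $\alpha_i$ is isotopic to a sublink of $c^*t$, hence is an unlink. A tangle with one arc in a ball is determined by its closure with the marked component. So $t\cap W_i$ consists of an arc parallel to $\alpha_i$ and a split unlink. The part of $t$ outside the $W_i$ is again a sublink of $c^*t$. Altogether, $t$ is isotopic to the split union of $c$ and $l$ trivial circles.
\end{proof}

\begin{prop}\label{faithful}
Let $\beta,\beta'$ be braids and let $c$ be crossingless. If $F_k(t)\cong F_k(\beta c\beta')$ up to shifts, then $t$ is isotopic to $\beta c\beta'$.
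\end{prop}

\begin{proof}
Braids are invertible in the tangle category. By {\bf Fact~\ref{F5}} we may assume that $\beta$ and $\beta'$ are trivial, and by Proposition~\ref{planar} that $t$ has no crossings. We compare the induced maps on Grothendieck groups at $q=1$.

Index the standard basis of $\bigwedge^{k-1}V$ by the omitted basis vector of $V$. The matrix entries are then indexed by the functions from the set of endpoints to $\{1,\dots,k\}$. Consider a crossingless tangle with $l$ circles. By the formulas in \cite[Section 2.1]{MS}, an entry is $\pm k^l$ if the function agrees at the two ends of every arc, and it is zero otherwise. As $k\geq2$, the matrix determines both $l$ and the pairing of the endpoints. These data determine a crossingless tangle up to isotopy in three-space.
\end{proof}

\subsection{Braids}

\begin{prop}\label{braid}
If $F_k(t)$ is fully faithful, then $t$ is isotopic to a braid.
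\end{prop}

\begin{proof}
By the proof of Proposition~\ref{closure}, the right adjoint of $F_k(t)$ is a shift of $F_k(t^*)$. So $F_k(t^*t)$ is a shift of the identity functor, and $t^*t$ is an identity tangle by Proposition~\ref{faithful}. In particular, $t^*t$ has no closed component and no arc with both ends at the bottom. Hence every component of $t$ joins the bottom to the top.

We may assume that $t$ is not empty. Let $E$ be the exterior of $t$ in the cylinder, and let $\Sigma\subset\partial E$ be the holed disc at the bottom. The exterior $E\cup E^*$ of $t^*t$ is a product over $\Sigma$. So the composite
\[
\pi_1(\Sigma)\longrightarrow\pi_1(E)\longrightarrow\pi_1(E\cup E^*)
\]
is bijective. The second map is injective, because folding is a retraction. Hence the first map is bijective. Moreover $E$ is irreducible, since $t$ has no closed components. For a compact irreducible $3$-manifold and a boundary subsurface other than a disc or a sphere, such an isomorphism of fundamental groups implies $(E,\Sigma)\cong(\Sigma\times[0,1],\Sigma\times\{0\})$, see \cite[Theorem 10.2]{He}. The product structure extends over the tubular neighbourhoods of the strands, so $t$ is a braid.
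\end{proof}

The remaining implications in Theorem~\ref{main2} are immediate from {\bf Fact~\ref{F5}}, and its proof is complete.

\subsection{How far the converse extends}\label{limits}
Theorem~\ref{main2}(2) fails for arbitrary $t'$. Indeed, Lobb \cite{Lo} found infinite families of distinct knots with the same $\mathfrak{sl}_k$ homology, and by {\bf Fact~\ref{F5}} these have isomorphic functors.

The theorem does cover every tangle of simultaneously boundary parallel arcs with all endpoints at the top, since such a tangle has the form $\beta c$. This includes all rational tangles in that position. If the endpoints are divided between top and bottom, it applies after adding strands and bending. We do not know whether this extra step is needed.

\medskip\noindent
{\bf Question.} Is every tangle of simultaneously boundary parallel arcs determined by its functor, however its endpoints are divided between top and bottom?

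\end{document}
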